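\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\begin{abstract}
Brouwer and Draisma proved, by a machine computation with equivariant
Gr\"obner bases, that off-diagonal $3\times 3$-minors and pentads generate
the ideal of the Gaussian two-factor model. We give a short proof by hand,
valid over every field.

As in Sullivant's work on this ideal, we draw monomials as collections of
chords of a circle, and rewrite them by means of certain polynomials of
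unbounded odd degree. The new observation is that these polynomials are
traces of products of $2\times 2$-matrices, and that modulo the minors such
a product can be shortened two factors at a time. The only one for which
this reduction gets stuck is the pentad. All steps are proved from scratch.
\end{abstract}

\title{Chords, traces, and the Gaussian two-factor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

\subsection*{Chords and standard monomials}
To prove that an ideal $J$ contained in the kernel of a ring homomorphism is
the whole kernel, it suffices to find a set of monomials that span the ring
modulo $J$ and have linearly independent images. For the homomorphism
studied here, such a set can be described by plane geometry.

Let $K$ be a field and let $R:=K[y_{ij}\mid 1\leq j<i\leq n]$, with the
convention $y_{ji}=y_{ij}$. Place $n$ {\em vertices} $1,\ldots,n$ in this
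order around a circle; an arbitrary integer denotes a vertex through its
residue modulo $n$. We identify the variable $y_{ij}$ with the closed
{\em chord} joining $i$ and $j$, so that chords with a common endpoint meet.
The {\em length} $\ell(m)$ of a monomial $m$ is the sum of the Euclidean
lengths of its chords, counted with multiplicity. If $a,b,c,d$ are distinct
vertices in cyclic order, then the triangle inequality, applied at the point
where the diagonals cross, gives
\begin{equation}\label{eq:Quad}
\ell(y_{ac}y_{bd})>\ell(y_{ab}y_{cd})
\quad\text{and}\quad
\ell(y_{ac}y_{bd})>\ell(y_{ad}y_{bc}).
\end{equation}

\begin{de}[Standard monomials]
For a monomial $m$, let $\Gamma(m)$ be the graph on the set of chords
dividing $m$ in which two chords are neighbours if they are disjoint. We
call $m$ a {\em thrackle} if $\Gamma(m)$ has no edges, and {\em standard} if
$\Gamma(m)$ is bipartite. Thus a standard monomial is a product of two
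coprime thrackles.
\end{de}

\begin{ex}
For $y_{16}y_{25}y_{34}$ and for $y_{12}y_{34}y_{56}$ the graph is a
triangle, and for $y_{12}y_{23}y_{34}y_{45}y_{51}$ it is a $5$-cycle. None
of these three monomials is standard.
\end{ex}

\subsection*{The Gaussian two-factor model}
The covariance matrices in the two-factor model are the matrices $D+SS^T$,
where $D$ is a positive definite diagonal $n\times n$-matrix and $S$ is a
real $n\times 2$-matrix. Since the diagonal can be increased freely, the
ideal of the model is generated by the kernel, for $K=\RR$, of
\[ \phi:R\to K[s_1,\ldots,s_n,t_1,\ldots,t_n],\qquad
y_{ij}\mapsto s_is_j+t_it_j. \]
Two classical elements of this kernel are the {\em off-diagonal minor}
$M:=\det(y_{ij})_{4\leq i\leq 6,\,1\leq j\leq 3}$ and Kelley's
{\em pentad}~\cite{Kelley35}
\[ P:=\frac1{10}\sum_{\pi\in\Sym(5)}\sgn(\pi)\,
y_{\pi(1)\pi(2)}\,y_{\pi(2)\pi(3)}\,y_{\pi(3)\pi(4)}\,
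y_{\pi(4)\pi(5)}\,y_{\pi(5)\pi(1)}. \]
All ten symmetries of a pentagon are even permutations. Hence $P$ has one
term, with coefficient $\pm1$, for each of the twelve closed tours through
five vertices, and it makes sense over every field. Let $J\subseteq R$ be
the ideal generated by the $\Sym(n)$-orbits of $M$ and $P$. The following
statement was conjectured by Drton, Sturmfels, and
Sullivant~\cite[Conjecture 26]{Drton07}, and it is the main theorem of
Brouwer and Draisma~\cite{Brouwer11}.

\begin{thm}\label{thm:Main}
Let $K$ be any field and let $n\geq 6$. Then $\ker\phi=J$.
\end{thm}

The proof in~\cite{Brouwer11} develops a Buchberger criterion for ideals in
infinitely many variables, and verifies it by computer for a basis of $42$
polynomials, in a calculation involving up to $16$ indices. We know of no
earlier proof that does without a computer.

\begin{re}\label{re:Credit}
The work closest to our argument is that of Sullivant~\cite{Sullivant09},
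who found a Gr\"obner basis of $\ker\phi$ over the complex numbers, as
predicted in~\cite{Drton07}. It consists of minors and of {\em master
polynomials}, whose degrees grow with $n$, so it does not by itself yield
Theorem~\ref{thm:Main}. We owe to that paper the plan of working with odd
cycles in $\Gamma(m)$, the shape of these cycles (Lemma~\ref{lm:Cycle}), and
the master polynomials. What we add is the trace formula for these
polynomials and the resulting proof that they lie in $J$
(Lemmas~\ref{lm:Shorten} and~\ref{lm:InJ}). For the remaining steps we give
short arguments that work in any characteristic; no result from the
literature is assumed.
\end{re}

In Section~\ref{sec:Indep} we show that the standard monomials have linearly
independent images under $\phi$. In Section~\ref{sec:Span} we show that any
other monomial can be replaced, modulo $J$, by longer monomials of the same
degree, and we deduce Theorem~\ref{thm:Main}.

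\section{Linear independence of the standard monomials}\label{sec:Indep}

The {\em multidegree} of a monomial is the vector that records how often
each vertex occurs as an endpoint of its chords. The next lemma goes back to
De Loera, Sturmfels, and Thomas~\cite{deLoera95}.

\begin{lm}\label{lm:Thrackle}
A thrackle is strictly longer than every other monomial of the same
multidegree.
\end{lm}

\begin{proof}
By~\eqref{eq:Quad}, two disjoint chords can be exchanged for a longer pair
with the same four endpoints. So a longest monomial of a given multidegree
is a thrackle, and it remains to show that a thrackle is determined by its
multidegree. Write it as $y_{a_1b_1}\cdots y_{a_db_d}$ with
$1\leq a_i<b_i\leq n$ and with the pairs $(a_i,b_i)$ in lexicographic order.
If $b_1<a_d$, then the first and last chords are disjoint. If $b_{i+1}<b_i$,
then $a_i<a_{i+1}<b_{i+1}<b_i$, and again two chords are disjoint. Hence
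$a_1\leq\cdots\leq a_d\leq b_1\leq\cdots\leq b_d$ is the sorted list of all
endpoints, which depends only on the multidegree.
\end{proof}

The following is a special case of the principle used to bound initial
ideals of secant ideals in~\cite{Simis00,Sturmfels06}.

\begin{lm}\label{lm:Indep}
If $f\neq0$ is a linear combination of standard monomials, then
$\phi(f)\neq0$.
\end{lm}

\begin{proof}
Let $m$ be a monomial of $f$ of minimal length, and write $m=m_1m_2$ with
coprime thrackles $m_1,m_2$ of multidegrees $\alpha,\beta$. For any monomial
$m'$ of $f$, the coefficient of $s^\alpha t^\beta$ in $\phi(m')$ counts the
ways to split the list of factors of $m'$ into two sublists whose products
$m_1',m_2'$ have multidegrees $\alpha,\beta$. For such a splitting,
Lemma~\ref{lm:Thrackle} gives
\[ \ell(m)\leq\ell(m')=\ell(m_1')+\ell(m_2')\leq\ell(m_1)+\ell(m_2)=\ell(m). \]
Equality forces $m_1'=m_1$ and $m_2'=m_2$, and hence $m'=m$. As $m_1$ and
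$m_2$ are coprime, $m$ has exactly one such splitting. So the coefficient of
$s^\alpha t^\beta$ in $\phi(f)$ equals the coefficient of $m$ in $f$, which
is non-zero.
\end{proof}

\section{A rewriting rule for the two-factor model}\label{sec:Span}

We call a monomial $m$ {\em the shortest term} of a polynomial $f$ if it has
coefficient $\pm1$ in $f$ and all other monomials of $f$ are strictly longer.
The main theorem rests on the following rule.

\begin{thm}\label{thm:Rewrite}
Every non-standard monomial is the shortest term of a homogeneous element
of $J$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We first recall why $J\subseteq\ker\phi$. This concerns identities in
$\ZZ[s,t]$, so we may check it over $\QQ(s,t)$. The minors are mapped to
zero because the matrix $(s_is_j+t_it_j)$ has rank at most $2$. For the
pentad, set $X_i:=(s_i,t_i)^T(s_i,t_i)$. Then
\[ 10\,\phi(P)=\sum_{\pi\in\Sym(5)}\sgn(\pi)
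\tr(X_{\pi(1)}\cdots X_{\pi(5)}). \]
The right-hand side is an alternating $5$-linear form on the
three-dimensional space of symmetric $2\times2$-matrices, so it is zero.

Conversely, let $f\in\ker\phi$. By Theorem~\ref{thm:Rewrite}, a non-standard
monomial is congruent modulo $J$ to a combination of strictly longer
monomials of the same degree. There are only finitely many monomials of each
degree, so $f$ is congruent to a combination $g$ of standard monomials. Now
$\phi(g)=0$, and Lemma~\ref{lm:Indep} gives $g=0$. Hence $f\in J$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:Rewrite}, starting with the algebra.
A {\em pair} is an ordered pair of distinct vertices. For pairs $p,q$ without
a common vertex, written $p\cap q=\emptyset$, let $Y_{pq}$ be the
$2\times2$-matrix $(y_{ij})_{i\in p,\,j\in q}$. A {\em closed walk} is a
sequence $q_1,\ldots,q_N$ of pairs in which cyclically consecutive members
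have no common vertex. Its {\em trace} is
\[ T(q_1,\ldots,q_N):=\tr\bigl(Y_{q_1q_2}E\,Y_{q_2q_3}E\cdots
Y_{q_Nq_1}E\bigr),\qquad
E:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
This is a homogeneous polynomial, invariant under cyclic shifts of the walk.

\begin{lm}\label{lm:Shorten}
Let $q_1,\ldots,q_N$ be a closed walk.
\begin{enumerate}
\item If $N=3$, then $T(q_1,q_2,q_3)\in J$.
\item If $N\geq5$ and $q_1\cap q_4=\emptyset$, then
\[ T(q_1,\ldots,q_N)\equiv-\det(Y_{q_2q_3})\,T(q_1,q_4,\ldots,q_N)\pmod J. \]
\end{enumerate}
\end{lm}

\begin{proof}
Put $q:=q_2$ and $r:=q_3$, and let $i\notin q$ and $j\notin r$ be distinct
vertices. Write $Y_{iq}$ for the row $(y_{ia})_{a\in q}$ and $Y_{rj}$ for the
column $(y_{aj})_{a\in r}$. Every $2\times2$-matrix $B$ satisfies
$EB^TE=-\adj B$. Since $Y_{qr}=Y_{rq}^T$, expansion along the first row and
column gives
\[ \det\begin{pmatrix}y_{ij}&Y_{iq}\\Y_{rj}&Y_{rq}\end{pmatrix}
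=y_{ij}\det(Y_{rq})-Y_{iq}\adj(Y_{rq})Y_{rj}
=y_{ij}\det(Y_{qr})+Y_{iq}EY_{qr}EY_{rj}. \]
On the left, no row index equals a column index. So this determinant either
has a repeated row or column, or lies in the orbit of $M$. Therefore
\begin{equation}\label{eq:Key}
Y_{iq}EY_{qr}EY_{rj}\equiv-\det(Y_{qr})\,y_{ij}\pmod J.
\end{equation}
Applying this to all $i\in q_1$ and $j\in q_4$ proves (2). For (1), write
$q_1=(u,v)$. Then
\[ T(q_1,q,r)=Y_{vq}EY_{qr}EY_{ru}-Y_{uq}EY_{qr}EY_{rv}
\equiv-\det(Y_{qr})(y_{vu}-y_{uv})=0. \qedhere \]
\end{proof}

Next we describe the odd cycles that have to be rewritten;
compare~\cite[Section 2]{Sullivant09}.

\begin{lm}\label{lm:Cycle}
Let $C$ be an induced cycle of odd size $N=2k+1$ in $\Gamma(m)$, and assume
that the two neighbours in $C$ of each chord of $C$ lie on the same side of
that chord. Then there are integers $u_j,v_j$, for $j\in\ZZ$, with
\begin{equation}\label{eq:Order}
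u_j<v_j\leq u_{j+1},\qquad v_j<u_{j+k},\qquad
(u_{j+N},v_{j+N})=(u_j+n,v_j+n),
\end{equation}
such that the chords of $C$ are the $y_{v_ju_{j+k}}$ with $0\leq j<N$.
\end{lm}

\begin{proof}
To each chord of $C$ assign the closed arc that it cuts off on the side away
from its neighbours. Two chords of $C$ are neighbours if and only if their
arcs are disjoint. Indeed, disjoint arcs have disjoint chords, and the arcs
of two neighbours cannot meet because neither contains an endpoint of the
other. In an odd cycle, no two members have the same two neighbours. It
follows that no arc contains another.

Now unroll the circle to $\RR$, with the vertices at the integers. The lifts
of the arcs are intervals, none containing another. So they can be numbered
as $[v_j,w_j]$, $j\in\ZZ$, in such a way that both $v_j$ and $w_j$ increase
strictly with $j$, and adding $N$ to $j$ translates the interval by $n$. The
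neighbours of chord $j$ correspond to the indices $i$ with $w_j<v_i$ and
$w_i<v_{j+N}$. These indices are consecutive, so they are $\sigma(j)$ and
$\sigma(j)+1$, where $\sigma(j)$ is the least $i$ with $w_j<v_i$.

The map $\sigma$ is increasing, and strictly so because different chords
have different sets of neighbours. As $\sigma(j+N)=\sigma(j)+N$, it is a
translation $j\mapsto j+c$, where $0<c<c+1<N$. Being neighbours is a
symmetric relation, so $\{c,c+1\}=\{N-c-1,N-c\}$, that is, $c=k$. Thus
$v_{j+k-1}\leq w_j<v_{j+k}$, and we may take $u_{j+k}:=w_j$.
\end{proof}

In the next two lemmas we fix integers as in~\eqref{eq:Order} and consider
the pairs $p_j:=(u_j,v_j)$, which depend only on $j$ modulo $N$. They follow
one another around the circle, and two of them have a common vertex only if
they are $p_j$ and $p_{j+1}$ with $v_j=u_{j+1}$. In particular
$p_j\cap p_{j+k}=\emptyset$; for $k=1$ this uses $v_j<u_{j+k}$. So we can form
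\[ F:=T(p_0,p_k,p_{2k},\ldots,p_{(N-1)k}), \]
in which every $p_j$ occurs once because $\gcd(k,N)=1$. The
expansion~\eqref{eq:Expand} below shows that $F$ is Sullivant's master
polynomial.

\begin{lm}\label{lm:Shortest}
The monomial $\prod_{j=0}^{N-1}y_{v_ju_{j+k}}$ is the shortest term of $F$.
\end{lm}

\begin{proof}
Multiplying out the trace gives
\begin{equation}\label{eq:Expand}
F=\sum\pm\prod_{j=0}^{N-1}y_{x_j'x_{j+k}},
\end{equation}
where, for each $j$ modulo $N$, the pair $(x_j,x_j')$ is either $(u_j,v_j)$ or
its reverse, and each reversal contributes a sign $-1$. The stated monomial is
the term without reversals. We reach any other term by reversing pairs one
at a time. Reversing $p_j$ replaces two factors $y_{au_j}y_{v_jb}$ by
$y_{av_j}y_{u_jb}$, where $a\in\{u_{j-k},v_{j-k}\}$ and
$b\in\{u_{j+k},v_{j+k}\}$. By~\eqref{eq:Order},
\[ a<u_j<v_j<b\leq v_{j+k}\leq u_{j+k+1}=u_{j-k}+n\leq a+n. \]
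If $b<a+n$, then the monomial becomes strictly longer by~\eqref{eq:Quad}; if
$b=a+n$, then it is unchanged. At the first reversal we have
$b=u_{j+k}<v_{j+k}$, so the former case applies.
\end{proof}

\begin{lm}\label{lm:InJ}
We have $F\in J$, except possibly when $k=2$ and $v_j=u_{j+1}$ for all $j$.
\end{lm}

\begin{proof}
For $k=1$ this is Lemma~\ref{lm:Shorten}(1). For $k\geq2$ the walk defining
$F$ reads
\[ p_0,\quad p_k,p_{2k},\quad p_{k-1},p_{2k-1},\quad\ldots,\quad
p_2,p_{k+2},\quad p_1,p_{k+1}. \]
For $i=k,k-1,\ldots,3$ in turn we have $p_0\cap p_{i-1}=\emptyset$, so we can
delete $p_i,p_{k+i}$ by Lemma~\ref{lm:Shorten}(2). This leaves the walk
$p_0,p_2,p_{k+2},p_1,p_{k+1}$. Next, $p_2\cap p_{k+1}=\emptyset$: this is
automatic for $k\geq3$, and for $k=2$ we may shift the numbering so that
$v_2<u_3$. So we can also delete $p_{k+2},p_1$. Hence $F$ is congruent modulo
$J$ to a multiple of $T(p_0,p_2,p_{k+1})$, which lies in $J$ by
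Lemma~\ref{lm:Shorten}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rewrite}]
Let $m$ be non-standard, and let $C$ be an odd cycle of minimal size in
$\Gamma(m)$. Such a cycle is induced. Since length is additive, it suffices
to show that the product of the chords of $C$, which divides $m$, is the
shortest term of a homogeneous element of $J$.

Suppose first that some chord of $C$ separates its two neighbours. Then
these are disjoint, so $C$ consists of three chords
$y_{a_1b_1},y_{a_2b_2},y_{a_3b_3}$ with $a_1,a_2,a_3,b_3,b_2,b_1$ distinct and
in cyclic order. Their product is the diagonal term of
$\det(y_{a_ib_j})\in J$. Any other term of this determinant contains two
crossing chords $y_{a_ib_l}y_{a_jb_h}$ with $i<j$ and $h<l$, and replacing
them by $y_{a_ib_h}y_{a_jb_l}$ gives a shorter term by~\eqref{eq:Quad}. So the
diagonal term is the shortest term.

Otherwise Lemma~\ref{lm:Cycle} applies. By Lemmas~\ref{lm:Shortest}
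and~\ref{lm:InJ} the polynomial $F$ is as required, unless $k=2$ and
$v_j=u_{j+1}$ for all $j$.

In that remaining case $C$ consists of the sides $y_{v_jv_{j+1}}$ of a convex
pentagon, and we take the pentad on its five vertices. Any tour other than
the boundary uses a diagonal. The other three vertices form a path in the
tour and lie on both sides of this diagonal, so two chords of the tour
cross. If the tour traverses them as $a\to b$ and $c\to d$, then replacing
$y_{ab}y_{cd}$ by $y_{ac}y_{bd}$ gives another tour, which is shorter
by~\eqref{eq:Quad}. So the boundary is the shortest term of the pentad.
\end{proof}

\begin{re}
We never divided in $K$. The same proof therefore shows that, for any
commutative ring $K$, we have $\ker\phi=J$ and the standard monomials form a
$K$-basis of $R/J$.
\end{re}

\end{document}
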